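# Local and global optimality with respect to shape and topological perturbations in compliance minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a two-phase design is globally optimal if no small change of its shape or topology improves it. For compliance minimization with $m$ diffusion loads in $d$ dimensions, this holds for all loads if and only if $m<d$. In linear elasticity it fails already for one load, for every domain in dimension $d\ge2$ and every pair of well-ordered isotropic materials. We construct loads with arbitrarily many strict local minimizers, all with spherical interfaces. Homogenization does not remove the phenomenon: the relaxed problem has arbitrarily many local minimizers for an open set of loads, which includes smooth tractions on an arbitrarily small boundary patch. The construction also shows that single-load compliance minimization is strongly NP-hard. On the other hand, every locally optimal design is optimal up to a factor independent of the domain, the load and the material contrast.

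## 1 Introduction

Most methods for the design of load-carrying or heat-conducting structures improve a given design by small modifications. Level set methods move interfaces according to the shape derivative [3]. Methods based on the topological derivative also nucleate inclusions [4, 24]. The homogenization method admits fine mixtures and updates their microstructure [1, 2, 19, 23]. Gangl and Gfrerer [12] treat shape and topological changes by a single sensitivity, the change in cost divided by the volume of the symmetric difference. Their aim is a design that is optimal with respect to both kinds of change.

All these methods test local conditions. Local minima are expected when the topology is frozen or when intermediate densities are penalized. Both obstacles disappear if every perturbation of small volume is admitted, or if the problem is homogenized. Computations with the homogenized compliance are indeed usually reported to depend little on the initial guess [1, 2]. For one diffusion load this is explained by convexity [23], but the explanation does not extend to elasticity.

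In this paper we determine when local optimality implies global optimality for compliance minimization. We use the strongest form of the condition in [12], in which all measurable perturbations compete. The answer is negative in elasticity and for $m\ge d$ diffusion loads. The mechanism is a cell consisting of a ball under tension and a thin concentric shell under hoop compression. Weakening either part alone increases the cost. Weakening both can decrease it, because each unloads the other.

Section 2 contains the model problem and the results, and Section 3 the variational tools. In Section 4 we derive a discrete model for a family of cells. Section 5 connects this model to the design problem and proves the negative results. The positive results are proved in Section 6, and Section 7 concludes.

## 2 Model problem and continuous setting

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $\Gamma_N\subset\partial D$ be relatively open, possibly empty, and let $\Gamma_D=\partial D\setminus\Gamma_N$ have positive surface measure. Set $V=\{v\in H^1(D;\mathbb R^m):v=0\text{ on }\Gamma_D\}$. We consider two settings.

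* **Diffusion with $m$ loads.** Here $e(u)=\nabla u$ takes values in $\mathbb E=\mathbb R^{m\times d}$, and $A_i=\lambda_i\,\mathrm{Id}$.
* **Elasticity with one load.** Here $m=d$, the strain $e(u)=\operatorname{sym}\nabla u$ takes values in $\mathbb E=\mathbb R^{d\times d}_{\rm sym}$, and $A_i\xi=2\mu_i\xi+\lambda_i(\operatorname{tr}\xi)I$.

We assume that $A_2$ and $B:=A_1-A_2$ are positive definite. A design is the measurable set $\omega\subset D$ occupied by the weak material, and $A_\omega=A_1-\chi_\omega B$. For a load $f\in V'$ and a price $\ell>0$, we minimize
$$J(\omega)=\mathcal C(\omega)+\ell\,|D\setminus\omega|,\qquad \mathcal C(\omega)=\max_{u\in V}\Big(2f(u)-\int_DA_\omega e(u):e(u)\Big).$$
The maximizer is the state $u_\omega$. We write $J^*=\inf J$.

### 2.1 Local optimality

The *slope* of $J$ at $\omega$ is
$$|\partial J|(\omega)=\limsup_{0<|\omega'\triangle\omega|\to0}\frac{(J(\omega)-J(\omega'))_+}{|\omega'\triangle\omega|}.$$
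Every topological-shape derivative in the sense of [12] is at least $-|\partial J|(\omega)$. We call $\omega$ a *strict local minimizer* if there is $c>0$ such that
$$J(\omega')\ge J(\omega)+c\,|\omega'\triangle\omega|\qquad\text{whenever }|\omega'\triangle\omega|\le c.$$

The set $\Theta=L^\infty(D;[0,1])$ is compact and metrizable in the weak* topology. The relaxed cost
$$\bar J(\theta)=\inf\{\liminf J(\omega_j):\chi_{\omega_j}\overset*\rightharpoonup\theta\}$$
is lower semicontinuous on $\Theta$ and has minimum $J^*$. It is the cost of the homogenization method, with the best microstructure chosen for the density $\theta$ [1]. Local minimizers of $\bar J$ are understood in the weak* topology, so they are also local minimizers in every $L^p$ norm.

### 2.2 Main results

**Theorem 2.1.** *Consider elasticity, or diffusion with $m\ge d$, and let $N\ge1$.*

*(a) There is a load $f\in V'$ for which $J$ has $2^N$ strict local minimizers with pairwise different values. Each is a finite, possibly empty, union of balls and spherical shells.*

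*(b) There is an open set $\mathcal O\subset V'$ of loads for which $\bar J$ has at least $2^N$ local minimizers with pairwise different values. It contains a body force in $C_c^\infty(D)$. For every ball $\mathcal B$ with $\emptyset\ne\mathcal B\cap\partial D\subset\Gamma_N$, it also contains a pure traction load $f(v)=\int_{\partial D}g\cdot v$ with $g\in C_c^\infty(\mathcal B)$.*

**Theorem 2.2.** *Consider elasticity, or diffusion with $m\ge d$. Fix $D=(0,1)^d$, the set $\Gamma_D$, and rational material constants and $\ell$. The following problem is NP-hard. The input is an integer $M$ in unary and a load $f(v)=\int_D\Sigma:e(v)$, where $\Sigma$ is constant on each simplex of the standard triangulation of mesh size $1/M$ and has rational entries of $O(\log M)$ bits. The output is $J^*$ up to relative error $1/M$.*

**Theorem 2.3.** *(a) For diffusion with $m<d$, every design satisfies $J(\omega)\le J^*+|D|\,|\partial J|(\omega)$, and every local minimizer of $\bar J$ is global.*

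*(b) In both settings there is a constant $K$, depending only on $d$ and the condition numbers of $A_1$ and $B$, such that $|\partial J|(\omega)\le\ell/2$ implies $J(\omega)\le KJ^*$. Every local minimizer $\theta$ of $\bar J$ satisfies $\bar J(\theta)\le KJ^*$.*

In particular, for an ersatz material $A_2=\epsilon A_1$, the constant $K$ does not depend on $\epsilon$.

**Relation to literature.** The convexity behind Theorem 2.3(a) is known [7, 23], and we include this part to show that the threshold $m=d$ is sharp. Necessary conditions obtained from small inclusions are studied in [27]. The Hashin–Shtrikman admissible set is not jointly convex in stiffness and density [25], but this does not imply the existence of non-global local minima. Grabovsky and Truskinovsky [15] exhibit nonconvex two-phase energies whose Lipschitz strong local minimizers under Dirichlet conditions are all global. Computable bounds on the distance to the global optimum are developed in [8]. Statements on the NP-hardness of topology optimization, such as those in [13], concern finite-dimensional integer programs, whereas Theorem 2.2 concerns the infimum over all measurable designs. We know of no earlier example of a non-global local minimizer of the homogenized single-load problem.

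Several ingredients are classical. We use the Hashin–Shtrikman principle [16], the absence of interaction between centres of dilatation (the Bitter–Crum theorem, see [11]), and Lax's duality proof of the Runge property [20]. Local minimizers are obtained from energy barriers, as in [18]. The discrete problem in Section 5.3 is a planar Ising model with fields, as in [6].

## 3 Polarization framework

In Sections 3–5 we take $m=d$. For $m>d$ the additional loads are set to zero, which leaves $J$ unchanged. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. Constants $C$ and $O(\cdot)$ depend only on $d$, the materials and $\ell$.

Let $u_0=u_\emptyset$ and $e_0=e(u_0)$. Prescribing $f\in V'$ is equivalent to prescribing $u_0\in V$. For $\tau\in L^2(D;\mathbb E)$ put $G\tau=e(v)$, where $v\in V$ solves
$$\langle A_1e(v),e(\varphi)\rangle=\langle\tau,e(\varphi)\rangle\qquad\text{for all }\varphi\in V.$$
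Then $G$ is symmetric and $0\le G\le A_1^{-1}$. The corresponding operator on $\mathbb R^d$ is denoted by $G_\infty$. Set
$$\Phi(\tau)=2\langle\tau,e_0\rangle-\langle B^{-1}\tau,\tau\rangle+\langle G\tau,\tau\rangle .$$

**Lemma 3.1.** *We have $\mathcal C(\omega)-\mathcal C(\emptyset)=\max\{\Phi(\tau):\tau=0\text{ off }\omega\}$. The maximizer $\tau_\omega$ is characterized by $B^{-1}\tau_\omega=e_0+G\tau_\omega$ on $\omega$. Every $\tau$ vanishing off $\omega$ satisfies*
$$\|\tau-\tau_\omega\|^2+\Phi(\tau_\omega)-\Phi(\tau)\le C\,\|e_0+G\tau-B^{-1}\tau\|^2_{L^2(\omega)}.\tag{3.1}$$

*Proof.* Insert $u=u_0+v$ and $B\xi:\xi=\max_\tau(2\tau:\xi-B^{-1}\tau:\tau)$ into the definition of $\mathcal C(\omega)$, and maximize first over $v$. The other claims follow from the coercivity $B^{-1}-G\ge B^{-1}-A_1^{-1}>0$. ∎

We call $e_0+G\tau-B^{-1}\tau$ the *residual* of $\tau$.

Let $\nu=\lambda_1+2\mu_1$ in elasticity and $\nu=\lambda_1$ in diffusion, so that $\operatorname{div}(A_1\nabla^2\phi)=\nu\nabla\Delta\phi$. Let $S$ be the unit sphere and $\mathcal N$ the fundamental solution of $\Delta$. For $z\neq0$ and $\hat z=z/|z|$ we have $\nabla^2\mathcal N(z)=(I-d\,\hat z\otimes\hat z)/(|S||z|^d)$. Every compactly supported scalar $\psi\in L^2$ satisfies
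$$G_\infty(\psi I)=\nu^{-1}\nabla^2(\mathcal N*\psi),\qquad\langle G_\infty(\psi I),\psi I\rangle=\nu^{-1}\|\psi\|^2.\tag{3.2}$$

**Lemma 3.2.** *Fix a ball $\mathcal B(x_0,4R)\subset D$. There is $C_D$ such that*
$$\|G\tau-G_\infty\tau\|_{L^2(U)}\le C_D|U|^{1/2}\|\tau\|$$
*for all measurable $U\subset\mathcal B(x_0,R)$ and all $\tau$ vanishing off $U$.*

The proof is given in Appendix A.1.

## 4 Construction of a discrete model

### 4.1 The cells

The data are an integer $k\in4\mathbb N$, numbers $|\alpha_i|\le\frac12$ and $|\beta_i|\le\frac18$, and distinct sites $x_1,\dots,x_N\in\mathbb Z^2\times\{0\}^{d-2}$ with
$$\sum_{j\ne i}|x_i-x_j|^{-2}\le30\qquad\text{for all }i.\tag{4.1}$$
For $n\in S$ let $Y_k(n)=\operatorname{Re}(n_1+\mathrm in_2)^k$, $w_i=1+\alpha_iY_k$ and $T=I-n\otimes n$.

Fix $\rho=1/32$. Let $a>0$ be such that $Nk^2a$ is below a sufficiently small constant, and put $\delta=a^{3d/2}$. Define
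$$P_i=\mathcal B(x_i,a),\qquad Q_i=\{x_i+tn:\ n\in S,\ \rho<t<\rho+\delta w_i(n)\},$$
$$Z=\bigcup_i(P_i\cup Q_i),\qquad U=\bigcup_i\mathcal B(x_i,\tfrac14).$$
With $|P|$ the common volume of the $P_i$, the choice of $\delta$ gives
$$\delta/|P|\le Ca,\qquad|P|^2/\delta\le Ca,\qquad|Z|\le CN|P|\le C.\tag{4.2}$$

By isotropy, $BI=bI$ and $B^{-1}T=b_1T+b_2\,n\otimes n$, with $b,b_1>0$. Since $b<d\nu$, the number $b_0=1/b-1/(d\nu)$ is positive. Define $p,q>0$ by $db_0p^2=(d-1)b_1q^2=\ell$, and set
$$c_0=\frac{2pq(d-1)}{\nu|S|\rho^d},\qquad\sigma=c_0|P|\,\delta\rho^{d-1}|S|,\qquad h_i=\Big(\frac12+\beta_i\Big)\frac\sigma{|P|},\qquad g_0=\frac{c_0|P|}2 .$$

For $y=x_i+tn$ we prescribe a polarization and a displacement:
$$\begin{aligned}
\tau^*&=pI,& u^*&=\Big(b_0p+\frac{h_i}{2dp}\Big)(y-x_i)&&\text{on }P_i,\\
\tau^*&=-qT,& u^*&=-q\Big(1+\frac{g_0}{2\ell}\Big)\big(b_1\rho+b_2(t-\rho)\big)n&&\text{on }Q_i.
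\end{aligned}$$
Using fixed radial cut-offs, we extend $u^*$ to a function supported in $U$ with $C^2$ norm $O(1)$. Let $e^*=e(u^*)$. On $Q_i$ we have $e^*=(1+\frac{g_0}{2\ell})B^{-1}\tau^*+O(\delta)$. Hence $W:=2\tau^*:e^*-B^{-1}\tau^*:\tau^*-\ell$ satisfies
$$W+p^2/\nu=h_i\ \text{ on }P_i,\qquad W=g_0+O(\delta)\ \text{ on }Q_i.\tag{4.3}$$

### 4.2 The discrete energy

Define
$$\mathcal K(n,z)=-\frac{|S|\rho^d}{d-1}\,n\cdot\nabla^2\mathcal N(z)n,\qquad\mathcal K_{ij}(n)=\mathcal K(n,x_i+\rho n-x_j).$$
Then $\mathcal K_{ii}=1$ and $|\mathcal K(n,z)|\le(\rho/|z|)^d$. By (4.1), $\sum_{j\ne i}|\mathcal K_{ij}|\le30(2\rho)^d<\frac18$. For $s\in[0,1]^N$ let
$$F(s)=\sum_i\Big[\Big(\frac12+\beta_i\Big)s_i+\frac1{|S|}\int_Sw_i\min\Big(0,\frac12-\sum_j\mathcal K_{ij}s_j\Big)dn\Big].$$
This function is concave.

**Lemma 4.1.** *If $\bar s\in\{0,1\}^N$ and $|s-\bar s|_\infty\le\frac14$, then*
$$F(s)=\sum_i\beta_is_i+\frac12|s-\bar s|_1-\kappa_k\sum_{i\ne j}\alpha_i\bar s_is_j\frac{Y_k(\widehat{x_j-x_i})}{|x_j-x_i|^{k+d-2}},\qquad\kappa_k=\frac{k(k-1)\rho^{k+d-2}}{(d-1)(2k+d-2)}.$$

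*Proof.* The second argument of the minimum is positive if $\bar s_i=0$ and negative if $\bar s_i=1$. Also, $w_i$ has mean one. It remains to compute the mean of $w_i\mathcal K_{ij}$ for $j\ne i$.

For $t<|z|$, the integral $\int_S\mathcal N(tn-z)\,dn$ does not depend on $t$. The single layer potential of the spherical harmonic $Y_k$ is
$$\int_S\mathcal N(tn-z)Y_k(n)\,dn=-\frac{t^k\,Y_k(\hat z)}{(2k+d-2)|z|^{k+d-2}}.$$
Take $z=x_j-x_i$ and differentiate both integrals twice at $t=\rho$. ∎

### 4.3 The energy in free space

For a measurable set $\omega$, let $s_i(\omega)=|\omega\cap P_i|/|P|$. For $s\in\{0,1\}^N$, let $\omega_s=\bigcup_{s_i=1}(P_i\cup Q_i)$. For $\omega\subset Z$ define
$$\Psi(\omega)=\int_\omega W+\langle G_\infty(\chi_\omega\tau^*),\chi_\omega\tau^*\rangle .$$

**Lemma 4.2.** *Every measurable $\omega\subset Z$ satisfies $\Psi(\omega)\ge\sigma\big(F(s(\omega))-CNa\big)$. For $s\in\{0,1\}^N$,*
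$$\Psi(\omega_s)\le\sigma\big(F(s)+CNk^2a\big),\qquad\|e^*+G_\infty(\chi_{\omega_s}\tau^*)-B^{-1}\tau^*\|^2_{L^2(\omega_s)}\le C\sigma Nk^2a.$$

*Proof.* Split $\chi_\omega\tau^*=\tau_P+\tau_Q$ into its parts on the balls and on the shells. Write $s=s(\omega)$. By (3.2),
$$\langle G_\infty\tau_P,\tau_P\rangle=\frac{p^2}\nu\sum_i|\omega\cap P_i|,\qquad2\langle G_\infty\tau_P,\tau_Q\rangle=-c_0\sum_{i,j}\int_{\omega\cap Q_i}\int_{\omega\cap P_j}\mathcal K(n,y-x)\,dx\,dy .$$
The second identity uses that $\nabla^2\mathcal N$ is trace free. Replacing $\mathcal K(n,y-x)$ by $\mathcal K_{ij}(n)$ causes errors whose sum over $j$ is $O(a)$, by (4.1). With (4.2) and (4.3) we obtain
$$\Psi(\omega)=\sigma\sum_i\Big(\frac12+\beta_i\Big)s_i+c_0|P|\sum_i\int_{\omega\cap Q_i}\Big(\frac12-\sum_j\mathcal K_{ij}s_j+O(a)\Big)dy+\langle G_\infty\tau_Q,\tau_Q\rangle .$$

The last term is nonnegative. The integral of $\frac12-\sum_j\mathcal K_{ij}s_j$ over $\omega\cap Q_i$ is at least the integral over $Q_i$ of its minimum with zero, and equality holds for $\omega=\omega_s$. Integration over $Q_i$ carries the weight $\delta\rho^{d-1}w_i(1+O(\delta))\,dn$. This proves the lower bound.

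For $\omega=\omega_s$, Appendix A.2 gives
$$\|G_\infty\tau_Q\|^2+\langle G_\infty\tau_Q,\tau_Q\rangle\le CNk^2\delta^2\le C\sigma Nk^2a,\tag{4.4}$$
and the upper bound follows.

Finally, the ball $P_i$ generates the field $pI/(d\nu)$ in its own interior. Adding this to $e^*-B^{-1}\tau^*$ leaves $h_iI/(2dp)=O(\delta)$. On the shells, $e^*-B^{-1}\tau^*=O(|P|)$. All remaining fields of balls add up to $O(|P|)$ on $Z$. Apart from $G_\infty\tau_Q$, the residual is therefore $O(|P|)$ on a set of measure $O(N|P|)$. By (4.2), $N|P|^3\le C\sigma Na$. ∎

## 5 Connection between the continuous and discrete problems

Replace $D$ by $r^{-1}(D-x_0)$ and rescale displacements so that strains are unchanged. This multiplies $J$ by $r^{-d}$. Let $0<\gamma\le\sigma a$. If $rU\subset\mathcal B(0,R)$ and $C_D(r^d|U|)^{1/2}\le\gamma$, then Lemma 3.2 gives
$$\|G-G_\infty\|_{L^2(U)\to L^2(U)}\le\gamma.\tag{5.1}$$
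We always choose $r$ in this way. If $\tau'$ vanishes off $U$, Young's inequality then gives
$$\langle G(\tau'+\tau''),\tau'+\tau''\rangle\ge\langle G_\infty\tau',\tau'\rangle-C\gamma\|\tau'\|^2-C\gamma^{-1}\|\tau''\|^2.\tag{5.2}$$

We call a load *adapted* if there is a set $X\subset D$ such that
$$|X|\le\gamma^2,\qquad\|e_0-e^*\|_{L^2(Z\setminus X)}\le\gamma,\qquad|e_0|\ge\gamma^{-2}\ \text{ a.e. on }D\setminus(Z\cup X).$$

**Proposition 5.1.** *There is a constant $C_1$ such that, with $\eta=C_1Nk^2a$, every adapted load satisfies*
$$\begin{aligned}
J(\omega)&\ge J(\emptyset)+\sigma\big(F(s(\omega))-\eta\big)&&\text{for all measurable }\omega\subset D,\\
J(\omega_s\setminus X)&\le J(\emptyset)+\sigma\big(F(s)+\eta\big)&&\text{for all }s\in\{0,1\}^N.
\end{aligned}\tag{5.3}$$

*Proof.* Let $\omega'=(\omega\cap Z)\setminus X$ and $\omega''=\omega\setminus(Z\cup X)$. Apply Lemma 3.1 and (5.2) with $\tau'=\chi_{\omega'}\tau^*$ and $\tau''=\chi_{\omega''}e_0/|e_0|$. This gives
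$$J(\omega)-J(\emptyset)\ge\Psi(\omega')-C\gamma+(2\gamma^{-2}-C\gamma^{-1})|\omega''|-\ell|X|.$$
The coefficient of $|\omega''|$ is positive. Removing $X$ from a subset of $Z$ changes its polarization by $O(\gamma)$ in $L^2$, and hence changes $\Psi$ by $O(\gamma)$. Lemma 4.2 and $\gamma\le\sigma a$ yield the first inequality.

For the second, use (3.1) on $\omega_s\setminus X$ with $\tau=\chi_{\omega_s\setminus X}\tau^*$. Then $\Phi(\tau)-\ell|\omega_s\setminus X|=\Psi(\omega_s)+O(\gamma)$. The $L^2$ norm of the residual exceeds that in Lemma 4.2 by at most $C\gamma$. ∎

The next lemma supplies adapted loads. Its second part is a Lusin-type statement in the spirit of [5].

**Lemma 5.2.** *(a) Let $H\ge1$ be continuous and square integrable on $D\setminus\bar Z$. There is $z\in H^1_0(D;\mathbb R^d)$ with $z=0$ on $Z$ and $|e(z)|\ge H$ a.e. on $D\setminus Z$.*

*(b) Let $\mathcal B$ be as in Theorem 2.1(b). Every $\xi\in L^2(D;\mathbb E)$ is a limit in measure of strains $e_0$ generated by tractions in $C_c^\infty(\mathcal B)$.*

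*Proof.* (a) Cover $D\setminus\bar Z$, up to a null set, by disjoint balls $\mathcal B_j$ contained in it on which $\sup H\le2\inf H$. Let the first component of $z$ be $\sum_j2(\sup_{\mathcal B_j}H)\operatorname{dist}(\cdot,D\setminus\mathcal B_j)$, and let the other components vanish. Then $H\le|e(z)|\le|\nabla z|\le4H$ a.e. on $D\setminus Z$.

(b) Up to an arbitrarily small error in measure, $\xi$ is constant on each of finitely many disjoint closed cubes in $D$, whose union $\mathcal Q$ almost fills $D$. It suffices to approximate such a $\xi$ in $L^2(\mathcal Q)$.

Let $\tau\in L^2(\mathcal Q;\mathbb E)$ be orthogonal to all the strains in question, and write $G\tau=e(v)$. For every traction $g$ we have $\int_{\partial D}g\cdot v=\langle\tau,e_0\rangle=0$. Thus $v=0$ on $\mathcal B\cap\partial D$. Since $\mathcal B\cap\partial D\subset\Gamma_N$, the zero extension of $v$ solves the homogeneous constant-coefficient system across this part of the boundary. By analyticity, $v=0$ on the connected set $D\setminus\mathcal Q$. So $v$ has zero trace on the boundary of each cube.

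Choose $\varphi\in C_c^\infty(D)$ affine on each cube, with $e(\varphi)=\xi$ there. Then $\langle\tau,\xi\rangle=\int_{\mathcal Q}A_1\xi:e(v)=0$. Hence $\xi$ lies in the closure of the space of strains. ∎

### 5.1 Local minimizers of the relaxed problem

*Proof of Theorem 2.1(b).* Take $k=4$, $\alpha_i=0$, $\beta_i=-2^{-i-2}$ and $x_i=(Li,0,\dots,0)$ with $L\in\mathbb N$. Choose $a$ so that $\eta\le2^{-N-5}$. By Lemma 4.1, the values of $F$ at distinct vertices differ by at least $2^{-N-2}$, and
$$F(s)\ge F(\bar s)+\tfrac38|s-\bar s|_1\qquad\text{if }|s-\bar s|_\infty\le\tfrac14 .$$

By Lemma 5.2(a) with $H=\gamma^{-2}+|e^*|$, the state $u_0=u^*+z$ defines an adapted load. Lemma 5.2(b), with $\xi=e^*$ on $Z$ and $\xi=2\gamma^{-2}I$ elsewhere, gives an adapted traction load. The compliance is continuous in $f\in V'$, uniformly in $\omega$. Hence (5.3) holds with $2\eta$ in place of $\eta$ in a neighbourhood of each adapted load. These neighbourhoods contain smooth body forces, because $C_c^\infty(D)$ is dense in $V'$.

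Fix a load in such a neighbourhood. The map $s_i(\theta)=|P|^{-1}\int_{P_i}\theta$ is weak* continuous, so the lower bound in (5.3) extends to $\bar J$. For each vertex $\bar s$, minimize $\bar J$ over the compact set $\{\theta:|s(\theta)-\bar s|_\infty\le\frac14\}$. This set contains the characteristic function of $\omega_{\bar s}\setminus X$. A minimizer $\theta$ therefore satisfies
$$|\bar J(\theta)-J(\emptyset)-\sigma F(\bar s)|\le2\sigma\eta,\qquad\tfrac38|s(\theta)-\bar s|_1\le4\eta\le\tfrac1{16}.$$
Thus $\theta$ is an interior point of the set, and so a local minimizer of $\bar J$. The $2^N$ values are different because $4\eta<2^{-N-2}$. ∎

### 5.2 Strict local minimizers of the original problem

*Proof of Theorem 2.1(a).* We keep the data of Section 5.1, so the shells are spherical.

**Step 1: one cell in free space.** Let $\tau^i$ be the solution of $B^{-1}\tau=e^*+G_\infty\tau$ on $P_i\cup Q_i$ that vanishes elsewhere. We claim that, for small $a$,
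$$\tau^i=p_iI\ \text{ on }P_i\ \text{ with }db_0p_i^2<\ell,\qquad\sup_{Q_i}B^{-1}\tau^i:\tau^i<\ell .\tag{5.4}$$

Consider bounded fields of the form $\tau=p'I$ on $P_i$ and $\tau=\tau_n(t)\,n\otimes n+\tau_T(t)\,T$ on $Q_i$. For such fields $G_\infty\tau=\nabla^2\phi$, where $\phi$ is radial and
$$\nu\Delta\phi=\tau_n(t)+(d-1)\int_t^\infty(\tau_T-\tau_n)\frac{dt'}{t'} .$$
Here $\tau_n=\tau_T=p'$ on $P_i$. Put $\psi_0=(d-1)\int_\rho^{\rho+\delta}(\tau_T-\tau_n)\,dt/t$. Integration gives
$$G_\infty\tau=\frac{p'+\psi_0}{d\nu}I\ \text{ on }P_i,\qquad G_\infty\tau=\frac{\tau_n}\nu n\otimes n+\frac{p'|P|(I-d\,n\otimes n)}{\nu|S|t^d}+O(\delta\|\tau\|_\infty)\ \text{ on }Q_i .$$

So, up to an operator of $L^\infty$ norm $O(|P|)$, the operator $B^{-1}-G_\infty$ acts pointwise on these fields. It multiplies by $b_0$ on $P_i$. On $Q_i$ it acts as $\xi\mapsto B^{-1}\xi-\nu^{-1}(n\cdot\xi n)\,n\otimes n$, which is bounded below by $B^{-1}-A_1^{-1}$. The pointwise operator maps $\tau^*$ to $e^*+O(|P|)$. A Neumann series and uniqueness show that $\tau^i$ has the above form, with $\tau^i=\tau^*+O(|P|)$ uniformly.

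The equation on $P_i$ now gives
$$2db_0p\,(p_i-p)=h_i+\frac{2p\psi_0}\nu=\frac\sigma{|P|}\Big(\beta_i-\frac12+O(|P|)\Big)<0 .$$
On $Q_i$, using $\tau^*:(n\otimes n)=0$ and (4.2), we get
$$B^{-1}\tau^i:\tau^i-\ell=2\tau^*:(e^*-B^{-1}\tau^*+G_\infty\tau^i)+O(|P|^2)=g_0-c_0|P|+O(\delta)=-g_0+O(\delta).$$
This proves (5.4).

**Step 2: distant cells.** Fix $a$, and prescribe $e_0=e^*$ on $Z$. The polarizations $\tau_{\omega_s}$ and the correctors $v_s$, defined by $e(v_s)=G\tau_{\omega_s}$, do not depend on $e_0$ outside $Z$. Below, $o(1)$ refers to the limit $L\to\infty$, $\gamma\to0$.

By (5.1) and the decay of the fields of distant cells, $\sum_is_i\tau^i$ has residual $o(1)$ in $L^2(\omega_s)$. By (3.1),
$$e(v_s)-s_iG_\infty\tau^i=o(1)\qquad\text{in }L^2(\mathcal B(x_i,\tfrac14)).$$
On this ball, the difference is the strain of a solution $w$ of $\operatorname{div}(A_{\omega_s}e(w))=0$. The coefficients are constant between fixed smooth interfaces. The interior estimate of Li and Nirenberg [21], which covers elasticity, bounds $\|\nabla w\|_{L^\infty(\mathcal B(x_i,1/8))}$ by a fixed multiple of $\|w\|_{L^2(\mathcal B(x_i,1/4))}$. Subtracting a rigid motion (a constant, in diffusion) and using Korn's inequality, we see that the difference is $o(1)$ uniformly on $P_i\cup Q_i$.

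**Step 3: the load.** Apply Lemma 5.2(a) with $H=\gamma^{-2}+|e^*|+\sum_s|e(v_s)|$. This function is continuous on $D\setminus\bar Z$ by interior regularity. Put $u_0=u^*+z$. The load is adapted with $X=\emptyset$, so the values $J(\omega_s)$ are pairwise different by (5.3). Moreover, for each $s$, the strain $e:=e_0+e(v_s)$ satisfies $|e|\ge\gamma^{-2}$ outside $Z$.

**Step 4: growth.** Fix $s$. Define $\tau=\tau_{\omega_s}$ on $\omega_s$, $\tau=\tau^*$ on $Z\setminus\omega_s$, and $\tau=e/|e|$ on $D\setminus Z$. For any design $\omega$, put $\Delta=\omega\triangle\omega_s$ and $\xi=(\chi_\omega-\chi_{\omega_s})\tau$. Lemma 3.1, with the trial field $\chi_\omega\tau=\tau_{\omega_s}+\xi$, gives
$$J(\omega)-J(\omega_s)\ge\int_D(\chi_\omega-\chi_{\omega_s})(2\tau:e-B^{-1}\tau:\tau-\ell)+\langle G\xi,\xi\rangle .$$

Let $\hat p=p_i$ on $P_i$ if $s_i=1$, and $\hat p=p$ on $P_i$ otherwise. Apply (5.2) to the parts of $\xi$ inside and outside $Z$. On the balls, use (3.2) and $\tau=\hat pI+o(1)$. The interaction between balls and shells has a bounded kernel, and the shell–shell term is nonnegative. Therefore
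$$\langle G\xi,\xi\rangle\ge\nu^{-1}\sum_i\int_{\Delta\cap P_i}\hat p^2-o(1)|\Delta\cap Z|-C\gamma^{-1}|\Delta\setminus Z|-C|\Delta|^2 .$$
It follows that $J(\omega)-J(\omega_s)\ge\int_\Delta(\Lambda-o(1))-C|\Delta|^2$, where $\Lambda$ is given by the following table.

| region | $s_i=0$ | $s_i=1$ |
|---|---|---|
| $P_i$ | $h_i$ | $\ell-db_0p_i^2$ |
| $Q_i$ | $W$ | $\ell-B^{-1}\tau^i:\tau^i$ |

On $D\setminus Z$ we have $\Lambda=2\gamma^{-2}-C\gamma^{-1}$. By (4.3) and (5.4), $\Lambda$ has a positive lower bound independent of $L$ and of small $\gamma$. Hence every $\omega_s$ is a strict local minimizer once $L$ is large and $\gamma$ is small. ∎

### 5.3 Computational complexity

*Proof of Theorem 2.2.* Computing the independence number $\iota(\mathcal G)$ of a planar graph $\mathcal G$ of maximum degree three is NP-hard [14]. Such a graph can be drawn in polynomial time on a square grid of polynomial size, with edges represented by internally disjoint grid paths [26].

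**Step 1: the sites.** Suppose the grid has $L_0$ lines in each direction. Dilate the drawing by $L=\max(L_0,4)$, and take all lattice points on it as sites. Two sites have distance one exactly if they are consecutive on a path. We call such a pair a *bond*.

A grid line at distance $t$ from a site contributes at most $5/\max(t,1)$ to the sum in (4.1). In each direction, at most two lines have $t<L$. The sum is thus at most $2(10+5L_0/L)\le30$.

**Step 2: the couplings.** On each path choose two consecutive interior sites, and give them $\alpha_i=\frac12$ and $\alpha_i=-\frac3{10}$. Put $\alpha_i=\frac1{10}$ at all other sites. The bond weights $c_{ij}=10(\alpha_i+\alpha_j)$ lie in $\{2,6\}$, except for exactly one weight $-2$ on each path. For $s\in\{0,1\}^N$ let
$$\mathcal E(s)=-\sum_{x_i\text{ vertex of }\mathcal G}s_i+\sum_{c_{ij}>0}\frac{c_{ij}}2(s_i-s_j)^2+2\sum_{c_{ij}<0}s_is_j ,$$
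where the last two sums run over bonds.

A path with both end values equal to one contributes at least $1$. For any other end values, it contributes $0$ if these values are continued up to the negative bond. Hence $\min\mathcal E=-\iota(\mathcal G)$.

Write $\mathcal E(s)=\sum_il_is_i-\sum_{\rm bonds}c_{ij}s_is_j$, so that $|l_i|\le10$. Let $k$ be the smallest multiple of four with $N^22^{-k/2}\le\frac1{100}$. Set $\beta_i=\kappa_kl_i/10$, which is admissible since $\kappa_k\le\frac18$. We have $Y_k=1$ in the four lattice directions, and sites that form no bond have distance at least $\sqrt2$. Lemma 4.1 gives
$$|F-\kappa_k\mathcal E/10|\le\kappa_k/100\qquad\text{on }\{0,1\}^N.$$
Choose $a$ so that $\eta\le\kappa_k/100$. The concave function $F$ attains its minimum at a vertex. By Proposition 5.1, every adapted load therefore satisfies
$$\Big|\frac{10\,(J(\emptyset)-J^*)}{\sigma\kappa_k}-\iota(\mathcal G)\Big|\le\frac15 .\tag{5.5}$$
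Since $k=O(\log N)$, we have $\kappa_k^{-1}\le N^{O(1)}$. Thus $a,\delta,\gamma,r$ can be chosen as rational numbers whose inverses are polynomially bounded.

**Step 3: the load.** The rescaled mesh size is $h=1/(rM)$. Let $z$ be the piecewise linear vector field whose first component equals $h$ at the interior nodes outside $Z$ with odd first index. All its other nodal values are zero. Nodes within distance $h$ of $\partial Z$ may be treated either way, so $z$ is computable in polynomial time.

Let $u_0$ be the sum of $2\gamma^{-2}z$ and the interpolant of $u^*$, with nodal values rounded to accuracy $h^2$. Let $X$ be the $3\sqrt d\,h$-neighbourhood of $\partial Z\cup\partial D$ in $D$. For $h\le\delta$ we have
$$|X|\le Ch(N+r^{1-d}),\qquad|e_0-e^*|\le Ch\ \text{ on }Z\setminus X,\qquad|e(z)|=1\ \text{ on }D\setminus(Z\cup X).$$
Hence the load with $\Sigma=A_1e_0$ is adapted for a polynomially large $M$.

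In the original units, $J(\emptyset)=\int_DA_1e_0:e_0+\ell$ can be computed exactly, and $J^*\le J(\emptyset)\le C\gamma^{-4}$ independently of $M$. We may take $M$ polynomially large with $C\gamma^{-4}/M\le r^d\sigma\kappa_k/100$. An approximation of $J^*$ with relative error $1/M$ then determines $\iota(\mathcal G)$ through (5.5). ∎

## 6 Guarantees for locally optimal designs

*Proof of Theorem 2.3.* Let $\varepsilon=|\partial J|(\omega)<\infty$, $u=u_\omega$ and $e=e(u)$. For every design $\omega'$,
$$\mathcal C(\omega')-\mathcal C(\omega)=\max_{v\in V}\int_D\Big[(A_\omega-A_{\omega'})(e+e(v)):(e+e(v))-A_\omega e(v):e(v)\Big].\tag{6.1}$$

**Step 1: small inclusions.** Let $x$ be an $L^2$ Lebesgue point of $e$ and $\chi_\omega$, and put $\xi=e(x)$. Set $(\varsigma,A)=(-1,A_2)$ if $x\in\omega$, and $(\varsigma,A)=(1,A_1)$ otherwise. For an open set $E\subset\mathcal B(0,1)$, fill $x+rE$ with the material not present at $x$.

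In (6.1), discard the nonpositive integrand outside $\mathcal B(x,2r)$ and rescale. The coefficients converge boundedly in measure, and $e(x+r\,\cdot)\to\xi$ in $L^2$. The quadratic part in $e(v)$ is uniformly negative, so the rescaled maximizers have bounded strains. Korn's inequality and weak upper semicontinuity allow passage to the limit. By the definition of $\varepsilon$,
$$(\varsigma\ell-\varepsilon)|E|\le\sup_{v\in H^1(\mathcal B(0,2))}\Big[\varsigma\int_EB(\xi+e(v)):(\xi+e(v))-\int_{\mathcal B(0,2)}Ae(v):e(v)\Big].\tag{6.2}$$

**Step 2: pointwise conditions.** Consider the lens $E=\{y:|y\cdot n|<\delta(1-|Ty|)\}$, where $\delta\to0$ now denotes its thickness. Its volume is of order $\delta$. If $\tau\in\mathbb E$ satisfies $\tau n=0$, then its normal component on $\partial E$ is $O(\delta|\tau|)$. The divergence theorem and the trace and Korn inequalities give
$$\Big|\int_E\tau:e(v)\Big|\le C\delta|\tau|\,\|e(v)\|_{L^2(\mathcal B(0,2))}.\tag{6.3}$$

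Let $x\in\omega$. Insert $-B\zeta:\zeta\le B^{-1}\tau:\tau-2\tau:\zeta$ into (6.2), use (6.3), and let $\delta\to0$. This yields $2\tau:\xi-B^{-1}\tau:\tau\le\ell+\varepsilon$ whenever $\tau n=0$. Choose $n\in S$ minimizing $|\xi n|$; in elasticity, take an eigenvector of $\xi$. Take $\tau=b_{\min}\xi T$, where $b_{\min}$ is the smallest eigenvalue of $B$. Then $b_{\min}|\xi T|^2\le\ell+\varepsilon$. Since $|\xi T|^2\ge|\xi|^2/2$, and $\xi T=\xi$ if $m<d$, we obtain
$$Be:e\le K_0(\ell+\varepsilon)\quad\text{a.e. in }\omega,\tag{6.4}$$
with $K_0=2\operatorname{cond}B$ in general and $K_0=1$ if $m<d$.

Let $x\notin\omega$. If $m<d$, choose $n$ with $\xi n=0$ and apply (6.3) to $\tau=B\xi$. Then (6.2) gives
$$Be:e\ge\ell-\varepsilon\quad\text{a.e. in }D\setminus\omega.\tag{6.5}$$
In general, take $E=\mathcal B(0,1)$. Since $B\le A_1$, the bracket in (6.2) is at most
$$|E|\,A_1\xi:\xi+2\int_EA_1\xi:e(v)-\int_{\mathcal B(0,2)\setminus E}A_1e(v):e(v).$$
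The middle integral is an integral over $\partial E$. By the trace and Korn inequalities on the annulus, it is at most $C_d|A_1\xi|\,\|e(v)\|_{L^2(\mathcal B(0,2)\setminus E)}$. Hence, with $K_1$ depending only on $d$ and $\operatorname{cond}A_1$,
$$K_1A_1e:e\ge\ell-\varepsilon\quad\text{a.e. in }D\setminus\omega.\tag{6.6}$$

**Step 3: comparison.** Let $m<d$. Testing $\mathcal C(\omega')$ with $u$ and using (6.4) and (6.5), we find
$$J(\omega')-J(\omega)\ge\int_D(\chi_{\omega'}-\chi_\omega)(Be:e-\ell)\ge-\varepsilon|D| .$$

In the general case, let $\varepsilon\le\ell/2$ and $t=(3K_0/2)^{-1/2}<1$. By (6.4), $t^2Be:e\le\ell$ on $\omega$. Testing with $tu$ therefore gives
$$J(\omega')\ge(2t-t^2)\,\mathcal C(\omega)\ge t\,\mathcal C(\omega).$$
By (6.6), $\ell|D\setminus\omega|\le2K_1\mathcal C(\omega)$. Thus $J(\omega)\le KJ^*$ with $K=(1+2K_1)/t$.

The statements about $\bar J$ follow by applying these bounds to the designs in the next lemma. ∎

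**Lemma 6.1.** *If $\theta$ is a local minimizer of $\bar J$, there are designs $\omega_j$ with $\chi_{\omega_j}\overset*\rightharpoonup\theta$, $J(\omega_j)\to\bar J(\theta)$ and $|\partial J|(\omega_j)\to0$.*

The proof is given in Appendix A.3. The lemma also shows that, for the smooth loads of Theorem 2.1(b), black-and-white designs of arbitrarily small slope accumulate at $2^N$ different cost levels.

## 7 Conclusions

Optimality with respect to all shape and topological perturbations certifies global optimality for fewer than $d$ diffusion loads. For $d$ or more diffusion loads, and in elasticity, it certifies optimality only up to a constant factor. Homogenization does not remove the non-global minima. Unless P = NP, no method can compute the optimal value in time polynomial in the load resolution and the inverse accuracy.

These are worst-case results. The loads are specially constructed, and the relative cost differences between the local minimizers are small. The load in Theorem 2.1(a) has singular parts, also on the interfaces, whereas the loads in Theorem 2.1(b) can be smooth. We have not treated true voids or the tracking functional of [12]. The best constant $K$ remains open.

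## A Appendix

Korn's inequality, fundamental solutions and the operator $G_\infty$ are used in their standard forms; see [9], [17] and [22], respectively.

### A.1 Proof of Lemma 3.2

Write $G\tau=e(v)$ and $G_\infty\tau=e(v_\infty)$, where $v_\infty$ is the convolution of $\tau$ with the gradient of the fundamental solution of the system. On $\{2R\le|x-x_0|\le3R\}$ we have $|v_\infty|+|\nabla v_\infty|\le C_D\|\tau\|_{L^1}$.

Choose $\zeta\in C_c^\infty(\mathcal B(x_0,3R))$ equal to one on $\mathcal B(x_0,2R)$. For $\varphi\in V$, testing the equation for $v_\infty$ with $\zeta\varphi$ gives
$$\langle A_1e(\zeta v_\infty-v),e(\varphi)\rangle=\langle A_1e(\zeta v_\infty),e(\varphi)\rangle-\langle A_1e(v_\infty),e(\zeta\varphi)\rangle .$$
Only terms containing $\nabla\zeta$ survive on the right. They are bounded by $C_D\|\tau\|_{L^1}\|\varphi\|_{H^1}$. Take $\varphi=\zeta v_\infty-v$, and use Korn's inequality and $\|\tau\|_{L^1}\le|U|^{1/2}\|\tau\|$. ∎

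### A.2 Proof of (4.4)

We have $\operatorname{div}T=-(d-1)n/t$. The normal component of $T$ vanishes on the inner boundary of $Q_i$. On the outer boundary it is $O(k\delta)$, because $|\nabla_Sw_i|\le k$. The divergence theorem gives, for smooth $\varphi$,
$$\Big|\int_{Q_i}T:\nabla\varphi\Big|\le Ck\delta\int_S\sup_{\rho\le t\le2\rho}|\varphi(x_i+tn)|\,dn\le Ck\delta\,\|\varphi\|_{H^1(\mathcal B(x_i,1/4))}.$$
Subtracting the mean of $\varphi$ replaces the last norm by $\|\nabla\varphi\|_{L^2(\mathcal B(x_i,1/4))}$. These balls are disjoint, so the Cauchy–Schwarz inequality and Korn's inequality on $\mathbb R^d$ give
$$|\langle\tau_Q,e(\varphi)\rangle|\le C\sqrt N\,k\delta\,\|e(\varphi)\|.$$
By density we may take $e(\varphi)=G_\infty\tau_Q$. This proves the first inequality in (4.4), and the second follows from (4.2). ∎

### A.3 Proof of Lemma 6.1

Choose a metric for the weak* topology on $\Theta$ that is bounded by the $L^1$ distance. Let $\theta$ minimize $\bar J$ on a closed ball centred at $\theta$. The designs in this ball form a complete metric space under $|\omega\triangle\omega'|$. On this space $J\ge\bar J(\theta)$, and $J$ is continuous by (6.1).

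Choose designs $\tilde\omega_j$ in the ball, converging weak* to $\theta$, with $J(\tilde\omega_j)\le\bar J(\theta)+j^{-2}$. Ekeland's principle [10] gives designs $\omega_j$ with $|\omega_j\triangle\tilde\omega_j|\le1/j$ and $J(\omega_j)\le J(\tilde\omega_j)$, such that
$$J(\omega)\ge J(\omega_j)-j^{-1}|\omega\triangle\omega_j|$$
for all designs $\omega$ in the ball. For large $j$, the design $\omega_j$ lies in the interior of the ball. Hence $|\partial J|(\omega_j)\le1/j$. ∎
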